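\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\G}{{\cal G}}
\newcommand{\M}{{\cal M}}
\newcommand{\R}{{\cal R}}
\newcommand{\dist}{{\cal D}}
\newcommand{\Act}{{\sf A}}
\newcommand{\s}[1]{{\sf #1}}
\newcommand{\len}{{\sf len}}
\newcommand{\Time}{{\sf time}}
\newcommand{\Race}{{\sf Race}}
\let\epsilon\varepsilon

\title{Synchronizing Finite Populations: Undecidability\\ of Stochastic Games and of Fast Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We consider populations of $N$ identical finite-state agents. A controller sends
the same action to all of them and wants to gather them in a target state, whatever
the value of~$N$. Whether this is possible is known to be decidable when the agents
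are moved by an adversary, and when they are moved by chance.

We show that two natural next questions are undecidable.
(a) With both an adversary and chance, the problem is undecidable, and robustly so.
For every $p>0$, no algorithm separates the games where the controller gathers all
the agents almost surely in polynomial expected time from those where, for all
large~$N$, the adversary keeps the gathered fraction below~$p$.
(b) With chance alone, that is for Markov decision processes, no algorithm separates
polylogarithmic from at least linear expected synchronization time, and none separates
quasi-polynomial from exponential time.
We also show that the optimal expected time can be $N^{\Theta(\log N)}$, so it is not
always polynomially bounded or exponential.
\end{abstract}

\section{Introduction}

A Markov decision process (MDP) can be read as a description of a large population
of identical agents, the probability of a state being the fraction of agents that it
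holds~\cite{KVAK10}. \emph{Synchronizing objectives} ask for the population to gather
in a target. When the population is a continuum and each agent is controlled
according to its own history, the qualitative synchronization problems are all
decidable, in polynomial time or space~\cite{DMS14,DMS19}. Sure and almost-sure
synchronization remain so in stochastic games, where an adversary is
added~\cite{Doy23}.

In many applications the agents cannot be addressed separately. A drug added to a
culture of cells, or a signal broadcast to a swarm, reaches all of them at once. The
\emph{population control} model~\cite{BDGGG19} describes this situation. There is a
finite number $N$ of agents, the controller observes them, and in each round she
chooses one action for all. The question is whether she can synchronize the
population for every~$N$. It is EXPTIME-complete when an adversary chooses the
successor of each agent~\cite{BDGGG19}. When the successors are random, it is
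decidable~\cite{CFO21}, and again EXPTIME-complete~\cite{MST19,GMT24}.

These results leave two questions. The first is what happens when the adversary and
chance are both present. As noted in~\cite{Doy23}, finite populations have been
studied with one or the other, and for continuous populations the combination comes at
no cost in complexity. The second is the speed of synchronization, a direction
suggested in~\cite{CFO21}. An almost-sure winning strategy may wait for an event of
probability $2^{-N}$, which is of no use for a population of realistic size. One would
like to know whether polylogarithmic expected time is achievable.

We answer both questions negatively (Table~\ref{tab:results}).

For stochastic games, we show that the population problem is undecidable for
almost-sure and limit-sure winning (Theorem~\ref{theo:games}). This holds even if only
a fixed fraction $p>0$ of the agents has to be gathered, and there is no computable
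bound on the size of the smallest uncontrollable population. The difficulty is that
the model is monotone. Fewer agents are always better for the controller, so no action
can require that an agent be \emph{present}, and the adversary is free to move many
agents where one was intended. Chance removes both obstacles. It lets the controller
isolate a single agent, through which the adversary makes choices that bind the whole
population. It also lets her separate two agents and make him give one up. Together
these force the adversary to count exactly.

For MDPs, we show that it is undecidable whether the optimal expected time is
polylogarithmic, and whether it is subexponential (Theorem~\ref{theo:time}). The proof
relates this time to the length of the words that a probabilistic automaton accepts
with small error. The same relation gives an MDP with optimal time
$N^{\Theta(\log N)}$ (Theorem~\ref{theo:between}). Our two gaps lie on either side of
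polynomial time. We do not settle whether polynomial expected time is decidable for
MDPs.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & MDPs & Stochastic games\\
\hline
Sure & EXPTIME-C & EXPTIME-C\\
\hline
Almost-sure, limit-sure & EXPTIME-C & {\bf undecidable}\\
\hline
Polylogarithmic expected time & {\bf undecidable} & {\bf undecidable}\\
\hline
Polynomial expected time & open & {\bf undecidable}\\
\hline
Subexponential expected time & {\bf undecidable} & {\bf undecidable}\\
\hline
\end{tabular}
\end{center}
\caption{Synchronizing all $N$ agents, for all $N$ (new results in boldface). For sure
winning, chance acts as an adversary and~\cite{BDGGG19} applies.\label{tab:results}}
\end{table}

\paragraph{Related Works and Applications.}
Sending one action to agents in different states is the subject of synchronizing
words for automata~\cite{Volkov08}. Population control adds branching and feedback to
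that setting. Its original motivation is the control of gene expression in yeast
populations~\cite{BDGGG19}. There, random branching models noise and an adversary
models the behaviour for which no statistics are available, so that both are naturally
present.

Three ideas in our proofs come from earlier work.
\begin{itemize}
\item Simulating a counter machine with a finite stock of tokens, so that every error
costs a token and an infinite run is eventually correct, is the method used for
broadcast protocols~\cite{EFM99} and lossy counter machines~\cite{Mayr03}.
\item Isolating one agent by repeated coin flips is standard in random
populations~\cite{CFO21,MST19}.
\item The race between two copies of a probabilistic automaton is the gadget of
Gimbert and Oualhadj for the value-$1$ problem~\cite{GO10}. We apply it twice, in order
to control the speed of convergence.
\end{itemize}
The protocol that forces the adversary to move exactly one agent is, to our knowledge,
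new.

\section{Stochastic Games, Populations and Synchronization}

We write $\dist(S)$ for the set of probability distributions over a finite set~$S$.
A \emph{stochastic game} is a tuple $\G=\tuple{Q,\Act,{\sf B},\delta}$ with a finite
set $Q$ of states, finite sets $\Act$ and ${\sf B}$ of actions for the
\emph{controller} and the \emph{adversary}, and a transition function
$\delta:Q\times\Act\times{\sf B}\to\dist(Q)$ with rational values. It has an initial
state and an absorbing \emph{target} state~$\top$. It is an \emph{MDP} if ${\sf B}$ is
a singleton. Our constructions also have an absorbing \emph{sink}~$\bot$. An agent is
\emph{live} if it is neither in $\top$ nor in $\bot$, and it is \emph{killed} when it
enters~$\bot$.

\paragraph{Strategies.}
A \emph{configuration} of a population of size $N$ is a tuple $c\in Q^N$. Initially
all agents are in the initial state. In each round the controller chooses one action
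$a\in\Act$. Knowing $a$, the adversary chooses an action $b_i\in{\sf B}$ for each
agent~$i$. Then the agents move independently, agent $i$ according to
$\delta(c_i,a,b_i)$. Strategies of both players may be randomized, and may depend
on~$N$ and on all previous configurations and actions.

\paragraph{Outcomes and winning modes.}
For $0<p\le1$, a configuration is \emph{$p$-synchronized} if at least $pN$ agents are
in~$\top$. Let $\tau_p$ be the first round at which this happens, or $\infty$. Since
$\top$ is absorbing, the eventually, weakly and strongly synchronizing conditions
of~\cite{DMS14} all amount to $\tau_p<\infty$. For given $N$ and $p$, the controller is:
\begin{itemize}
\item \emph{sure winning} if she has a strategy under which $\tau_p<\infty$ in every
play;
\item \emph{almost-sure winning} if she has a strategy such that
$\Pr(\tau_p<\infty)=1$ against every strategy of the adversary;
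\item \emph{limit-sure winning} if for all $\epsilon>0$ she has a strategy such that
$\Pr(\tau_p<\infty)\ge1-\epsilon$ against every strategy of the adversary.
\end{itemize}
The \emph{synchronization time} $\Time_\G(N)$ is the infimum over her strategies of
the supremum over his strategies of $\mathbb E[\tau_1]$.

\paragraph{Decision problems.}
For a fixed rational $p$ and a winning mode, the \emph{population problem} is to
decide, given $\G$, whether the controller is winning for all $N\ge1$. For each
fixed~$N$ the population is a finite turn-based stochastic game with a reachability
objective. Its value is computable and is attained~\cite{Condon92}. Hence the
almost-sure and limit-sure modes coincide, and the population problem for them is
co-recursively enumerable (co-r.e.).

The \emph{speed problems} ask whether $\Time_\G(N)$ is polylogarithmic, polynomial, or
subexponential (that is, $2^{o(N)}$). Constants in asymptotic notation may depend on
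the game, but not on~$N$.

\section{Synchronization in Stochastic Games}

We reduce the halting problem for two-counter machines~\cite{Minsky67} to the
population problem. The adversary uses the agents as tokens to run the machine over
and over. He can do so forever if and only if the machine halts, and the controller
makes progress only when he is stuck.

\subsection{Transfer machines}

A \emph{transfer machine} $\R=\tuple{\Lambda,X,E}$ has finite sets $\Lambda$ of
locations, $X$ of counters, and $E$ of instructions. An instruction is a
\emph{transfer} $(\ell,\,x\to y,\,\ell')$ with $x\ne y$, or a \emph{clearing}
$(\ell,\,\s{clear}\ x,\,\ell')$. Every location $\ell$ has at least one instruction.

A configuration is a location together with a valuation $v:X\to\mathbb N$. A
\emph{step} executes an instruction of the current location $\ell$ and moves
to~$\ell'$. A clearing sets $x$ to~$0$. A transfer subtracts from $x$ some integer $k$
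with $1\le k\le v(x)$, and adds~$1$ to~$y$. The sum of the counters never increases.
A step is \emph{exact} if it preserves this sum, that is, if $v(x)=0$ for a clearing
and $k=1$ for a transfer.

\begin{lemma}\label{lem:transfer}
From a two-counter machine $M$ one can construct a transfer machine $\R$ with four
counters, among them a counter $f$, and with a location $\ell_h$ that has at least two
instructions, such that:
\begin{enumerate}
\item if $M$ halts from zero counters, then there is $n_0\ge 1$ such that for all
$n\ge n_0$, $\R$ has an infinite run of exact steps from $\ell_h$ with $f=n$ and all
other counters~$0$;
\item otherwise, $\R$ has no infinite run from any configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ have counters $x_1,x_2$, initial location $\ell_0$ and halting
location~$\ell_h$. The counters of $\R$ are $x_1,x_2$, the fuel $f$, and the clock~$t$.
Its locations are those of $M$, a copy $\bar\ell$ of each $\ell\ne\ell_h$, and a new
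location~$\ell_c$. Its instructions are:
\begin{itemize}
\item $(\ell,\,f\to t,\,\bar\ell)$ for each location $\ell\ne\ell_h$ of $M$;
\item $(\bar\ell,\,f\to x_i,\,\ell')$ if in $\ell$ the machine $M$ increments $x_i$
and goes to~$\ell'$;
\item $(\bar\ell,\,x_i\to f,\,\ell')$ and $(\bar\ell,\,\s{clear}\ x_i,\,\ell'')$ if in
$\ell$ it decrements $x_i$ and goes to $\ell'$ when $x_i>0$, and goes to $\ell''$ when
$x_i=0$;
\item $(\ell_h,\,x\to f,\,\ell_h)$ for $x\in\{t,x_1,x_2\}$;
\item $(\ell_h,\,\s{clear}\ x_1,\,\ell_c)$ and $(\ell_c,\,\s{clear}\ x_2,\,\ell_0)$.
\end{itemize}

Assume that $M$ halts in $s$ steps, and let $n\ge n_0=2s+1$. From $\ell_h$ the machine
$\R$ goes to $\ell_0$ and simulates $M$, using at most two units of fuel per step of~$M$.
Back in $\ell_h$, it returns all counters to~$f$. These steps are exact and restore the
starting configuration, so they can be repeated forever.

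Conversely, assume that $\R$ has an infinite run. The sum of the counters is eventually
constant, so we may assume that all steps are exact. The run cannot stay in $\ell_h$
forever, since each loop there increases~$f$. It cannot avoid $\ell_h$ forever, since
$t$ would then increase at every second step and never decrease. So at some point it
leaves $\ell_h$, enters $\ell_0$ with $x_1=x_2=0$, and later returns to~$\ell_h$. Exact
steps simulate $M$ faithfully, hence $M$ halts. \qed
\end{proof}

\subsection{From transfer machines to games}

Let $\R=\tuple{\Lambda,X,E}$ be given by Lemma~\ref{lem:transfer}, and let $r\ge1$ be
an integer. Besides $\top$ and $\bot$, the game $\G_r$ has the following states:
\begin{itemize}
\item the initial state $\s{pool}$, and a state $\s{pick}$;
\item the \emph{stores}, which are the counters $x\in X$ and a state $\s{lost}$;
\item the \emph{transit} states $m,m_0,m_1$;
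\item the \emph{leader} states $\tuple{q,i}$. Here $1\le i\le r$ is the \emph{level},
and $q$ is a location $\ell\in\Lambda$, an instruction $e\in E$, or one of four states
$e^?,e^\sharp,e^0,e^1$ attached to each transfer~$e$.
\end{itemize}
An agent in a leader state is a \emph{leader}. The number of agents in $x\in X$
represents the value of that counter.

The transitions are given in Table~\ref{tab:game}, where the level is omitted when it
does not change. Two defaults complete the table. Under $\s{ask}$, $\s{do}_e$,
$\s{toss}$, $\s{keep}_j$ and $\s{end}_e$, agents in a store that is not mentioned stay
where they are. \emph{In every other case not listed, a live agent is killed.}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\scalebox{0.9}{
\begin{tabular}{|l|l|l|}
\hline
Action & Leaders & Other agents\\
\hline
$\s{fill}$ & & $\s{pool},\s{pick}\mapsto\s{pick}$\\
$\s{thin}$ & & $\s{pool}\mapsto\s{pool}$;\ \ $\s{pick}\mapsto\s{pick}$ or $\s{pool}$ (coin)\\
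$\s{start}$ & & $\s{pool}\mapsto f$;\ \ $\s{pick}\mapsto\tuple{\ell_h,1}$\\
\hline
$\s{ask}$ & $\ell\mapsto$ an instruction of $\ell$ (adv.) & $m_0\mapsto m_0$;\ \ $m_1\mapsto m_1$\\
 & $e^\sharp\mapsto e^0$ or $e^1$ (adv.) & \\
$\s{do}_e$, $e=(\ell,\s{clear}\ x,\ell')$ & $e\mapsto\ell'$ & $x\mapsto\s{lost}$\\
$\s{do}_e$, $e=(\ell,x\to y,\ell')$ & $e\mapsto e^?$ & $x\mapsto x$ or $m$ (adv.)\\
$\s{toss}$ & $e^?\mapsto e^\sharp$ & $m\mapsto m_0$ or $m_1$ (coin)\\
$\s{keep}_j$, $j\in\{0,1\}$ & $e^j\mapsto e^?$ & $m_j\mapsto m$;\ \ $m_{1-j}\mapsto\s{lost}$\\
$\s{end}_e$, $e=(\ell,x\to y,\ell')$ & $e^?\mapsto\ell'$ & $m\mapsto y$\\
\hline
$\s{again}$ & $\tuple{e^?,i}\mapsto\tuple{\ell_h,i+1}$ if $i<r$ & every store $\mapsto f$\\
$\s{exit}$ & $\tuple{e^?,r}\mapsto\top$ & every store $\mapsto\s{pool}$\\
\hline
\end{tabular}}
\end{center}
\caption{The game $\G_r$. For each agent separately, a choice marked (coin) is made by a
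fair coin, and a choice marked (adv.) by the adversary.\label{tab:game}}
\end{table}

Only leaders can reach the target, and a leader's state dictates which actions do not
kill it. The controller has a real choice only when the leader is in $e^?$, after the
adversary has put some agents in~$m$ to perform the transfer~$e$.

If he has put none, she can safely finish the level with $\s{again}$ or $\s{exit}$. If
he has put several, she plays $\s{toss}$, and he must use the leader to name the one
side of the coin whose agents are kept. He can protect one agent in this way for as
long as she insists, but not two. This relies on the leader being unique. The
controller ensures this in her own interest, since the adversary could make two leaders
dictate different actions. The levels are needed only for $p<1$: they make it costly to
sacrifice agents.

\begin{lemma}\label{lem:controller}
If $M$ does not halt, then $\Time_{\G_r}(N)=O(N^6)$, and the controller is almost-sure
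winning for all $N\ge 1$ and all~$p$.
\end{lemma}

\begin{proof}
Suppose that there are $k\ge1$ live agents, all in $\s{pool}$. We show how to bring one
to $\top$ and the others back to $\s{pool}$, without killing any, in $O(N^5)$ expected
rounds. The lemma follows by doing this $N$ times.

\emph{Choosing a leader.} The controller plays $\s{fill}$, and then $\s{thin}$ until
$\s{pick}$ holds at most one agent. If it holds none, she starts over. From $j\ge2$
agents in $\s{pick}$, one is left with probability $j2^{-j}$ and none with probability
$2^{-j}$. So each try succeeds with probability at least $\frac23$, and it takes
$O(1+\log N)$ expected rounds. She then plays $\s{start}$. Now there is exactly one
leader, and the other live agents are in~$f$.

\emph{Following the leader.} She plays $\s{ask}$ when the leader is in $\ell$ or
$e^\sharp$, $\s{do}_e$ when it is in $e$, and $\s{keep}_j$ when it is in~$e^j$. When it
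is in $\tuple{e^?,i}$, she plays:
\begin{itemize}
\item $\s{toss}$ if $m$ holds at least two agents;
\item $\s{end}_e$ if $m$ holds exactly one;
\item $\s{again}$ (if $i<r$) or $\s{exit}$ (if $i=r$) if $m$ is empty.
\end{itemize}
The state $m$ is occupied only when the leader is in some $e^?$, and $m_0,m_1$ only when
it is in some $e^\sharp$, $e^0$ or~$e^1$. By Table~\ref{tab:game}, no agent is killed.

Consider a transfer $e=(\ell,x\to y,\ell')$. The number of agents in transit never
increases after $\s{do}_e$. While it is at least two, a toss leaves both $m_0$ and $m_1$
occupied with probability at least~$\frac12$, and then the number decreases whichever
side the adversary names. So after $O(N)$ expected rounds at most one agent is in~$m$.

If there is none, the level ends. If there is one, then $\s{end}_e$ is played. Overall
at least one agent has left $x$, exactly one has entered $y$, and the others have gone
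to $\s{lost}$. This is a step of~$\R$. A clearing is also executed as a step of~$\R$.

Thus the instructions completed during a level form a run of~$\R$ in which the counters
sum to less than~$N$. By Lemma~\ref{lem:transfer} this run does not repeat a
configuration, as otherwise $\R$ would have an infinite run. So it has at most
$\abs{\Lambda}\cdot N^4$ steps, and the level ends within $O(N^5)$ expected rounds.
After $r$ levels the leader is in $\top$, and the other live agents are
in~$\s{pool}$. \qed
\end{proof}

\begin{lemma}\label{lem:adversary}
If $M$ halts, then for all $N$ the adversary has a strategy in $\G_r$ under which, in
every play, at most $3N/r+n_0$ agents reach~$\top$.
\end{lemma}

\begin{proof}
The action $\s{start}$ kills all existing leaders, and $\s{again}$ raises the level of
all the leaders that survive it. So all leaders are always at the same level. We say
that a level \emph{begins} just after an action $\s{start}$ or $\s{again}$ that leaves
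at least one leader. At that moment all leaders are in one state $\tuple{\ell_h,i}$, and
all other live agents are in~$f$. The level is \emph{completed} if one of these leaders
survives up to and including the next action $\s{again}$ or $\s{exit}$.

We first describe a strategy with the following property.
\begin{itemize}
\item[$(\star)$] If a level begins with $j$ leaders and more than $n_0$ live agents, and
is completed, then at least $j/3$ agents are killed during it (its last action
included).
\end{itemize}

\emph{Case $j\ge2$.} For the level to be completed, the first action must be $\s{ask}$.
The adversary sends $\lfloor j/2\rfloor$ leaders to one instruction of $\ell_h$, and the
others to a different instruction. The next action kills at least one of the two groups,
hence at least $\lfloor j/2\rfloor\ge j/3$ agents. He plays arbitrarily in the rest of
the level.

\emph{Case $j=1$.} There are at least $n_0$ agents in~$f$. The adversary follows the
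infinite exact run given by Lemma~\ref{lem:transfer}. In a location, he sends the leader
to the next instruction of that run. In a transfer, he moves exactly one agent to~$m$.
After a toss, he sends the leader to $e^0$ if this agent is in $m_0$, and to $e^1$
otherwise.

As long as the leader survives, the counters therefore follow the run, and $m$ holds
exactly one agent whenever the leader is in some~$e^?$. The level can be completed only
from such a state, by $\s{again}$ or $\s{exit}$, and both actions kill the agent in~$m$.
This proves~$(\star)$.

Agents enter $\top$ only by $\s{exit}$, at the end of $r$ consecutive completed levels.
Call such a sequence of levels a \emph{passage}. Distinct passages occupy disjoint time
intervals. If a passage brings $s$ agents to $\top$, then each of its levels begins with
at least $s$ leaders. If moreover each begins with more than $n_0$ live agents, then by
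$(\star)$ the passage kills at least $rs/3$ agents. Such passages therefore bring at most
$3N/r$ agents to $\top$ in total. Once at most $n_0$ agents are live, at most $n_0$ more
can reach~$\top$. \qed
\end{proof}

\begin{theorem}\label{theo:games}
For every rational $0<p\le1$, in stochastic games:
\begin{enumerate}
\item (Gap). No algorithm separates the games with $\Time_\G(N)=O(N^6)$, in which the
controller is almost-sure winning for all $N$, from the games where, for all large~$N$,
the adversary can ensure that no configuration is ever $p$-synchronized.
\item (Complexity). The population problem is co-r.e.-complete for almost-sure and for
limit-sure winning. In particular it is undecidable.
\item (Cut-off). No computable function of the game bounds the least $N$ for which the
controller is not almost-sure winning, when there is one.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r>3/p$, so that $3N/r+n_0<pN$ for all large~$N$. By Lemmas~\ref{lem:controller}
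and~\ref{lem:adversary}, the game $\G_r$ is of the first kind if $M$ does not halt, and
of the second kind if it does. This gives the first item, and co-r.e.-hardness.
Membership was noted in Section~2. A computable cut-off would reduce the population
problem to finitely many finite games, and so make it decidable. \qed
\end{proof}

\section{Synchronization Time in MDPs}

We now remove the adversary. The population problem becomes decidable~\cite{CFO21}, and
we show that the speed of synchronization does not. The idea is that feedback cannot
help much over a short time. There are too few short sequences of actions for one of
them to succeed by luck on $N$ independent agents.

\subsection{From words to populations}

A \emph{probabilistic automaton} $\A$ is a finite MDP with state set $Q$, initial state
$q_0$ and a set $F\subseteq Q$ of accepting states, in place of a target. For a word $w$
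of actions, $\A(w)$ is the probability of being in $F$ after reading $w$ from~$q_0$. Let
\[
\len_\A(\epsilon)=\min\{\abs w : \A(w)\ge1-\epsilon\},
\]
with $\min\emptyset=\infty$. We build two MDPs from $\A$. Both have the new states
$\top,\bot$ and the new actions $\s{reset}$ and $\s{end}$. Let $\kappa$ be their total
number of actions.

In $\M_1(\A)$ the initial state is $q_0$. The action $\s{reset}$ sends every live agent
to~$q_0$. The action $\s{end}$ sends $F$ to $\top$ and $Q\setminus F$ to~$\bot$. So the
controller has to get all the agents accepted at the same time.

The MDP $\M_2(\A)$ has two more states, $\s{key}$ and the initial state $\s{idle}$.
\begin{itemize}
\item The action $\s{reset}$ sends every live agent to $\s{key}$ or to $q_0$, by a fair
coin.
\item The actions of $\A$ act on $Q$ as in $\A$. They leave $\s{idle}$ unchanged, and
send $\s{key}$ to $\s{key}$ or $\s{idle}$, by a fair coin.
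\item The action $\s{end}$ sends $\s{key}$ to $\top$, the states of $F\cup\{\s{idle}\}$
to $\s{idle}$, and $Q\setminus F$ to~$\bot$.
\end{itemize}
Here an agent reaches the target only by staying in $\s{key}$ for as long as it takes to
get the agents in $Q$ accepted. This exponentiates the time.

\begin{lemma}\label{lem:words}
Assume that $\A(w)>0$ for some word $w$. Then in $\M_1(\A)$ and $\M_2(\A)$ the controller
is almost-sure winning for all~$N$, with $p=1$. Let $n=\len_\A(\frac1{2N})$, let
$0<\epsilon<1$, and let $L$ be an integer with $0\le L<\len_\A(\epsilon)$.
\begin{enumerate}
\item In $\M_1(\A)$ we have $\Time(N)\le 2n+4$. If $\kappa^Le^{-\epsilon N}\le\frac12$,
then $\Time(N)\ge L/2$.
\item In $\M_2(\A)$ we have $\dfrac1{4\rho}\le\Time(N)\le N(n+2)2^{n+2}$, where
$\rho=\kappa^Le^{-\epsilon N/2}+N2^{-L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Upper bounds.} An \emph{attempt} with a word $w$ consists in playing $\s{reset}$,
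then $w$, and then $\s{end}$ if no agent is in $Q\setminus F$. No agent is killed. If
$\A(w)>0$, an attempt brings some agent to $\top$ with a probability that is bounded away
from $0$ for fixed~$N$. So repeating attempts is almost-sure winning.

If $n$ is finite, take $w$ of length $n$ with $\A(w)\ge1-\frac1{2N}$. In $\M_1(\A)$, an
attempt synchronizes all agents with probability at least~$\frac12$. In $\M_2(\A)$, a
given live agent is in $\s{key}$ after $w$ with probability $2^{-n-1}$. Independently,
the other agents avoid $Q\setminus F$ with probability at least~$\frac12$. So at most
$N2^{n+2}$ attempts are needed in expectation. An attempt takes at most $n+2$ rounds.

\emph{Lower bounds.} The probability of a finite play is a product of transition
probabilities and of probabilities of the controller's choices, and the latter are at
most~$1$. Hence, from any configuration and under any strategy, for each word~$u$:
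\begin{itemize}
\item[$(\dagger)$] the probability that $u$ is played and leads to a given set of
configurations is at most the probability of reaching that set when $u$ is played blindly.
\end{itemize}
When $u$ is played blindly, the agents are independent.

In $\M_1(\A)$, let $u$ be a word of length~$L$. A single agent is in $\top$ after $u$ with
probability $0$, or with probability $\A(w)$ for some factor $w$ of~$u$. Since
$L<\len_\A(\epsilon)$, this is less than $1-\epsilon$. Summing $(\dagger)$ over $u$ gives
$\Pr(\tau_1\le L)\le\kappa^L(1-\epsilon)^N\le\frac12$, so $\mathbb E[\tau_1]\ge L/2$.

In $\M_2(\A)$, call an occurrence of $\s{reset}$ \emph{successful} if all $N$ agents are
live at that time, and it is followed by a word $w$ over the actions of $\A$ after which
some agent is in $\s{key}$ and none is in $Q\setminus F$.

A play that gets synchronized contains a successful $\s{reset}$. Indeed, no agent is ever
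killed in such a play. Consider the first $\s{end}$ that brings an agent to $\top$, and
the last $\s{reset}$ before it. There is no other $\s{end}$ between them, since $\s{end}$
empties $\s{key}$. So this $\s{reset}$ is successful.

Given the past, a $\s{reset}$ is successful with probability at most~$\rho$:
\begin{itemize}
\item There are at most $\kappa^L$ words $w$ with $\abs w<L$. After $\s{reset}\cdot w$ is
played blindly, each agent is in $Q\setminus F$ with probability more than $\epsilon/2$.
By $(\dagger)$, these words contribute at most $\kappa^Le^{-\epsilon N/2}$.
\item If $\abs w\ge L$, some agent must stay in $\s{key}$ for $L$ rounds. Under any strategy
this has probability at most $N2^{-L}$.
\end{itemize}
Thus $\Pr(\tau_1\le T)\le T\rho$ for all $T$. With $T=\lfloor\frac1{2\rho}\rfloor$ we get
$\mathbb E[\tau_1]\ge\frac{T+1}2\ge\frac1{4\rho}$. \qed
\end{proof}

\subsection{Undecidability of the speed problems}

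It is undecidable whether a given probabilistic automaton has a word accepted with
probability greater than~$\frac12$~\cite{Paz71,GO10}. To use Lemma~\ref{lem:words} we need
the positive instances to reach error $\frac1{2N}$ with words of polylogarithmic length.
The race of~\cite{GO10} gives polynomial length, and a second race gives what we need.

The automaton $\Race(\A)$ has two copies $Q\times\{+,-\}$ of the states of $\A$, an initial
state $\s{wait}$, and two absorbing states $\s{acc}$ and $\s{rej}$. Only $\s{acc}$ is
accepting. The actions of $\A$ act within each copy and leave $\s{wait}$ unchanged. There
are two new actions:
\begin{itemize}
\item $\s{next}$ sends $(q,+)$ to $(q_0,+)$ if $q\in F$, and $(q,-)$ to $(q_0,-)$ if
$q\notin F$. It sends all other states of the two copies, and $\s{wait}$, to $\s{wait}$.
\item $\s{stop}$ sends the copy $+$ to $\s{acc}$ and the copy $-$ to $\s{rej}$. It sends
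$\s{wait}$ to $(q_0,+)$ or $(q_0,-)$, by a fair coin.
\end{itemize}

\begin{lemma}\label{lem:race}
Let $\B=\Race(\Race(\A))$, with fresh action names for the second race. Then some word is
accepted by $\B$ with positive probability, and:
\begin{enumerate}
\item if $\A(w)\le\frac12$ for all $w$, then $\B(u)\le\frac12$ for all $u$;
\item otherwise, $\len_\B(2^{-k})=k^{O(1)}$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first analyse one race. Just after a $\s{stop}$, the two copies hold the same mass~$\mu$,
in $(q_0,+)$ and $(q_0,-)$. Suppose that the word up to the next $\s{stop}$ is
$w_1\,\s{next}\cdots w_n\,\s{next}\;w'$, where $n\ge0$ and $w_1,\dots,w_n,w'$ are words
of~$\A$. That $\s{stop}$ sends mass $\mu\prod_i\A(w_i)$ to $\s{acc}$, and mass
$\mu\prod_i(1-\A(w_i))$ to $\s{rej}$.

In particular $\s{stop}\cdot\s{stop}$ is accepted with probability~$\frac12$. If $\A$ accepts
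no word with probability above $\frac12$, then $\s{acc}$ never holds more mass than $\s{rej}$,
so $\Race(\A)$ has the same property. Applying this twice gives the first item.

Now let $\A(w)=x>\frac12$, and consider $u=\s{stop}\,((w\,\s{next})^n\,\s{stop})^m$. Each of
the $m$ repetitions sends a fraction $x^n/2$ of the remaining mass to $\s{acc}$, and a fraction
$(1-x)^n/2$ to $\s{rej}$. Hence
\begin{equation}\label{eq:race}
1-\Race(\A)(u)\ \le\ \Bigl(\frac{1-x}{x}\Bigr)^{n}+e^{-mx^n/2},
\qquad \abs u=O\bigl(mn(\abs w+1)\bigr).
\end{equation}

For the first race, fix $w$ and $x$. Given $k\ge3$, choose $n=O(\log k)$ so that the first term
of~\eqref{eq:race} is at most $\frac1{2k}$. With $m=\lceil2^{n+1}\ln(2k)\rceil$, the second term
is also at most $\frac1{2k}$, since $x^n\ge2^{-n}$. So $\Race(\A)$ accepts a word of length
$k^{O(1)}$ with probability at least $1-\frac1k$.

For the second race, apply~\eqref{eq:race} to $\Race(\A)$ and this word, with $n=k$ and $m=8k$.
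Now $\frac{1-x}x\le\frac12$ and $x^k\ge\frac14$. So the error is at most
$2^{-k}+e^{-k}\le2^{1-k}$, and the length is still $k^{O(1)}$. \qed
\end{proof}

\begin{theorem}\label{theo:time}
Among the MDPs in which the controller is almost-sure winning for all $N$, with $p=1$:
\begin{enumerate}
\item (Polylogarithmic time). No algorithm separates those with $\Time(N)=(\log N)^{O(1)}$ from
those with $\Time(N)=\Omega(N)$.
\item (Subexponential time). No algorithm separates those with $\Time(N)\le2^{(\log N)^{O(1)}}$
from those with $\Time(N)=2^{\Omega(N)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\A$, let $\B$ be as in Lemma~\ref{lem:race}, and consider $\M_1(\B)$ and $\M_2(\B)$. By
Lemma~\ref{lem:words} the controller is almost-sure winning in both, for all~$N$.

If $\A$ accepts some word with probability greater than $\frac12$, then
$\len_\B(\frac1{2N})=(\log N)^{O(1)}$. Lemma~\ref{lem:words} gives the two upper bounds.

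Otherwise $\len_\B(\frac14)=\infty$. We apply Lemma~\ref{lem:words} with $\epsilon=\frac14$ and
$L=\lfloor N/(16\ln\kappa)\rfloor$, so that $\kappa^L\le e^{N/16}$. For large $N$ we get
$\Time(N)\ge L/2$ in $\M_1(\B)$. In $\M_2(\B)$ we get
$\rho\le e^{-N/16}+N2^{-L}=2^{-\Omega(N)}$. \qed
\end{proof}

\subsection{An intermediate speed}

The simplest examples synchronize in polylogarithmic, polynomial or exponential time.
Lemma~\ref{lem:words} shows that other speeds occur, already for a small MDP.

\begin{theorem}\label{theo:between}
There is an MDP with eight states and four actions such that $\Time(N)=N^{\Theta(\log N)}$.
\end{theorem}

\begin{proof}
Let $\C$ have states $q_0,q_1,\s{acc},\s{rej}$, the last two absorbing and only $\s{acc}$
accepting. The action $a$ leaves $q_0$ unchanged, and sends $q_1$ to $q_0$ or $q_1$ by a fair
coin. The action $b$ sends $q_0$ to $\s{acc}$ or $q_1$ by a fair coin, and $q_1$ to $\s{rej}$.
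We show that $\len_\C(2^{-k})=\Theta(k^2)$.

The word $(ba^n)^m$ has error at most $m2^{-n}+2^{-m}$. For $m=k+1$ and $n=2k+2$ this is at most
$2^{-k}$, and the length is $O(k^2)$.

Conversely, let $\abs w\le k^2$. An agent avoids $\s{acc}$ through the first $k+1$ letters $b$
with probability at least $2^{-k-1}$. If $w$ has no further $b$, this bounds its error from below.
Otherwise, one of the first $k+1$ blocks of $a$'s that lie between consecutive $b$'s has length at
most~$k$. At the start of this block, an agent that has avoided $\s{acc}$ is in $q_1$ or $\s{rej}$.
With probability at least $2^{-k}$ it is still there at the end of the block, and it is then
rejected. In both cases the error is at least $2^{-2k-1}$. Hence $\len_\C(2^{-2k-2})>k^2$.

Consider $\M_2(\C)$. The upper bound of Lemma~\ref{lem:words} gives $\Time(N)\le2^{O(\log^2N)}$.
For the lower bound, take $\epsilon=N^{-1/2}$ and $L=\len_\C(\epsilon)-1=\Theta(\log^2N)$. Then
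$\rho=\kappa^Le^{-\sqrt N/2}+N2^{-L}=2^{-\Omega(\log^2N)}$. \qed
\end{proof}

\end{document}
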